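\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bPhi}{\bar\Phi}

\title{Distributed function estimation: the exact trade-off\\ between adaptation and communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many bits the machines in a distributed white noise model must send in order to attain prescribed rates simultaneously over a range of unknown regularities. For the $L_2$- and $L_\infty$-risk we find the price of a family of rates up to constant factors, for any number of machines. This gives the optimal adaptive rates under minimal communication, logarithmic factors included. It also shows that in $L_\infty$ the minimax rates can be attained adaptively with minimal communication if and only if the number of machines is bounded. For every $L_r$-risk, $1\le r\le\infty$, and arbitrary budgets, we characterize the attainable rates up to subpolynomial factors. The cost of rate-optimal adaptation changes form at $r=2$ and at $r=3$.
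\end{abstract}

\section{Introduction}

When data are spread over many machines, statistical accuracy has to be paid for with communication. In nonparametric problems the price depends on the regularity of the unknown function. Suppose that a total sample size $n$ is divided over $m$ machines, each of which sends one message to a central machine. If the function is known to have regularity $s$, then about $n^{1/(1+2s)}$ bits per machine are necessary and sufficient for the minimax rate $n^{-s/(1+2s)}$, see \cite{zhu,svz20,caiwei}. If $s$ is unknown, every machine has to decide from its own noisy data how much to send.

Szab\'o and van Zanten \cite{svz} asked whether the minimax rate and this minimal amount of communication can be achieved together, for all $s$ in a range $[s_1,s_2]$. For $m=n^p$, $p<1/2$, and the $L_2$-risk, they proved that this is possible if $s_2<1/(4p)-1/2$ and impossible if $s_1>1/(4p)-1/2$. For the $L_\infty$-risk they found it to be impossible over every range. Their negative results exclude a small polynomial loss, but do not identify the true loss. Cai and Wei \cite{caiwei} then determined the cost of attaining the minimax rates in $L_2$: an order of $m^3$ additional bits in total, that is $m^2$ per machine, is necessary and sufficient. Kal et al.\ \cite{kal} showed that a second round of communication widens the range over which adaptation is possible.

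To our knowledge these results leave three questions open for one round of communication. What is the best rate if the additional bits are not available? What does adaptation cost in $L_\infty$? And what happens for the other $L_r$-norms? We answer them by computing the communication needed for an arbitrary family of target rates. Some consequences are the following.
\begin{itemize}
\item Let $m=n^p$ and suppose that communication is minimal over $[s_1,s_2]$. With $b=n^{1/(1+2s_2)}$, the best possible rate at regularity $s$ is
\begin{align*}
n^{-\frac s{1+2s}}\vee\Big\{(n/m)^{-\frac{2s}{1+4s}}\wedge(nb)^{-\frac s{2+2s}}\Big\}\quad\text{in }L_2,\qquad
(n/m)^{-\frac{s}{1+2s}}\wedge(nb)^{-\frac s{2+2s}}\quad\text{in }L_\infty,
\end{align*}
up to logarithmic factors, which we also determine.
\item In $L_\infty$, if $m\ge\log n$, a rate-optimal method must send of the order $(n/\log n)^{1/(1+2s_1)}$ bits per machine even when the signal is zero. Data-driven message lengths then save no more than a constant factor.
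\item In $L_r$ with $r<2$, rate-optimal adaptation has a polynomial cost whenever $m=n^p$. For $2\le r\le 3$ the overhead is $m^2$ bits per machine. For $r>3$ it is larger; over a wide range of regularities it is $m^{r-1}$ if $r\in[3,4]\cup[5,\infty)$.
\end{itemize}

The mechanism is that a machine may stay silent about a resolution level only if it can rule out that the level carries a signal that matters. Signals that it cannot rule out must be paid for also when they are absent. Local tests were used to regulate communication in \cite{svz,caiwei}, and the lower bounds in those papers also compare the behaviour of a method at zero with its behaviour under a prior. We use further ideas from the literature. The combination of the van Trees inequality with bounds on the Fisher information of messages is from \cite{barnes}. Hiding a single large coordinate goes back to \cite{shamir,braverman}, and reporting only the exceedances of a high threshold was studied in \cite{amiraz}. Moment matching is the standard tool for estimating and testing $L_r$-norms, see \cite{lns,kania}.

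Section~\ref{sec:main} contains the results. Theorem~\ref{thm:sharp} treats $L_2$ and $L_\infty$ and is sharp up to constants for budgets that are at least minimal. Theorem~\ref{thm:general} covers all norms and budgets, but is sharp only up to factors $n^{o(1)}$. The proofs are in Sections~\ref{sec:pf1}--\ref{sec:lemmas}.

\subsection{Notations}
We write $a_n\lesssim b_n$ if $a_n\le Cb_n$, and $a_n\asymp b_n$ if also $b_n\lesssim a_n$. Constants $c,C$ may change between lines and depend only on quantities declared fixed. Logarithms are natural and $\ell(Y)$ is the length of a binary string $Y$. The standard normal density and tail function are $\varphi$ and $\bPhi$. For $a\in\mathbb R^d$ we denote by $\|a\|$ the Euclidean norm and by $|a|_r=(d^{-1}\sum_k|a_k|^r)^{1/r}$ the normalized $\ell_r$-norm, with $|a|_\infty=\max_k|a_k|$.

\section{Main results}\label{sec:main}

Let $1\le m\le n$ and $\sigma^2=m/n$. Machine $i\in\{1,\dots,m\}$ observes
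\[
dX^{(i)}_t=f(t)\,dt+\sigma\,dV^{(i)}_t,\qquad t\in[0,1],
\]
where the $V^{(i)}$ are independent Wiener processes. It sends a finite binary string $Y^{(i)}$, which may depend on $X^{(i)}$, on private randomness and on a public random variable $U$ independent of the data. The estimator $\hat f$ is a function of $U$ and the messages. Our lower bounds allow $U$, while our procedures do not use it.

Fix $r\in[1,\infty]$, $L>0$ and $s_2>s_1>\max(0,1/r-1/2)$, and let $\BB^s=B^s_{r,\infty}(L)$ be the Besov ball of Appendix~\ref{sec:wavelets}. The risk and the communication of a method are
\[
R(s)=\sup_{f\in\BB^s}E_f\|\hat f-f\|_r,\qquad B(s)=\sup_{f\in\BB^s}\frac1m\sum_{i=1}^mE_f\,\ell(Y^{(i)}).
\]
Let $B_0\le B(s)$ be the average expected message length at $f=0$. In our procedures all machines follow the same rule, so the upper bounds hold for each machine. They also hold for the risk $(E_f\|\hat f-f\|_r^2)^{1/2}$.

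Put $\nu=n$ if $r<\infty$, $\nu=n/\log n$ if $r=\infty$, and $N_s=\nu^{1/(1+2s)}$. The minimax rate over $\BB^s$ without communication constraints is $N_s^{-s}$, see \cite[Section 6.3]{gn}. We say that a method uses \emph{minimal communication} if $B(s)\lesssim N_s$ uniformly in $s\in[s_1,s_2]$. This is the benchmark of \cite{svz}, without the logarithmic slack allowed there.

\subsection{The price of a family of rates in $L_2$ and $L_\infty$}

Let $r\in\{2,\infty\}$. For $d\ge1$ and $q\in(0,1]$ define
\begin{equation}\label{eq:gamma}
\gamma(d,q)=dq\exp\Big(-t\sqrt{\log(e/q)}-t^2\Big),\qquad
t=t(d,q)=\begin{cases}\sqrt d/(qm),&r=2,\\ \sqrt{\log n/(qm)},&r=\infty.\end{cases}
\end{equation}
Here $dq$ is the cost per machine of letting a fraction $q$ of the machines report $d$ coefficients. The number $t$ is the signal-to-noise ratio with which one machine can detect a signal at the resulting accuracy. The exponential factor is, roughly, the ratio of size to power of the best test with power $q$.

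Fix $\kappa>0$. A \emph{target} consists of a set $S\subset[s_1,s_2]$ and powers of two $D_s\in[n^\kappa,N_s]$, $s\in S$. It asks for the rate $D_s^{-s}$ over $\BB^s$. Its \emph{price} is
\[
\Gamma=\sum_{j\ge0}\ \sup\big\{\gamma(D_s,q_s):\ s\in S,\ D_s=2^j\big\},\qquad q_s=D_s^{1+2s}/\nu,
\]
where $\sup\emptyset=0$.

\begin{theorem}\label{thm:sharp}
Let $r\in\{2,\infty\}$. There are constants $c,C,n_0$ such that for all $n\ge n_0$, all $1\le m\le n$ and all targets the following hold.
\begin{itemize}
\item[(i)] Every method with $R(s)\le cD_s^{-s}$ for all $s\in S$ satisfies $B_0\ge\Gamma/4-1$.
\item[(ii)] There is a method with $R(s)\le CD_s^{-s}$ for all $s\in S$ and $B(s)\le C(N_s+\Gamma)$ for all $s\in[s_1,s_2]$.
\end{itemize}
\end{theorem}
\begin{proof} See Sections~\ref{sec:lb} and \ref{sec:ub}. \end{proof}

So for budgets $B_s\ge N_s$ only the smallest one matters. If $\Gamma\le\inf_sB_s$, the rates $CD_s^{-s}$ are attained with $B(s)\le 2CB_s$. If $\Gamma>8\inf_sB_s$, the rates $cD_s^{-s}$ cannot be attained with $B(s)\le B_s$.

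\subsubsection{Adaptation at the minimax rate}

For $r=2$, $S=[s_1,s_2]$ and $D_s\asymp N_s$ we have $q_s\asymp1$ and $t\asymp\sqrt{D_s}/m$. Hence $N_s+\Gamma\asymp N_s+(m^2\wedge N_{s_1})$, which recovers the overhead found in \cite{caiwei}. The answer in $L_\infty$ is different.

\begin{corollary}\label{cor:sup}
Let $r=\infty$, $1\le m\le n$, and fix $K\ge1$.
\begin{itemize}
\item[(i)] If $R(s_1)\le KN_{s_1}^{-s_1}$, then $B_0+1\gtrsim N_{s_1}n^{-C_K/m}$.
\item[(ii)] There is a method with $R(s)\lesssim N_s^{-s}$ and $B(s)\lesssim N_s+N_{s_1}n^{-K/m}$ for all $s\in[s_1,s_2]$.
\end{itemize}
In particular, the minimax rates can be attained over $[s_1,s_2]$ with minimal communication if and only if $m$ is bounded. If $m\ge\log n$, the cost of attaining them is of the order $N_{s_1}$ on every class $\BB^s$.
\end{corollary}
\begin{proof} See Section~\ref{sec:cors}. \end{proof}

\subsubsection{Adaptation with minimal communication}

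Next we keep the communication minimal and ask for the best rates. For $b\ge1$ let
\[
\rho_s(b)=N_s^{-s}\vee\Big\{\rho_s^{\rm loc}\wedge(\nu b)^{-\frac{s}{2+2s}}\Big\},\qquad
\rho_s^{\rm loc}=\begin{cases}(m\sqrt{\log n}/n)^{\frac{2s}{1+4s}},&r=2,\\ (m\log n/n)^{\frac{s}{1+2s}},&r=\infty.\end{cases}
\]
For $m=n^p$ and $b=N_{s_2}$ we call $s$ \emph{exceptional} if the two terms in braces have the same polynomial order in $n$. This is a nondegenerate linear equation in $s$, so there is at most one exceptional value. Theorem~\ref{thm:sharp} applies there too, but we do not spell out the rate.

\begin{corollary}\label{cor:rates}
Let $r\in\{2,\infty\}$, $m=n^p$ with $p\in(0,1)$, and $b=N_{s_2}$. Consider methods with minimal communication.
\begin{itemize}
\item[(i)] For each fixed non-exceptional $s\in[s_1,s_2]$, every such method has $R(s)\gtrsim\rho_s(b)$. For each fixed finite $S\subset[s_1,s_2]$, one of them has $R(s)\lesssim\rho_s(b)$ for all $s\in S$.
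\item[(ii)] One of them has $R(s)\lesssim\rho_s(b/\log n)$ uniformly in $s\in[s_1,s_2]$.
\item[(iii)] Let $I\subset[s_1,s_2]$ be a fixed closed interval of positive length on which $(\nu b)^{-s/(2+2s)}$ is polynomially larger than $N_s^{-s}$ and polynomially smaller than $\rho_s^{\rm loc}$. Then every such method has $\sup_{s\in I}R(s)/\rho_s(b/\log n)\gtrsim1$.
\end{itemize}
\end{corollary}
\begin{proof} See Section~\ref{sec:cors}. \end{proof}

For $r=2$ and $s<s_2$, the rate $\rho_s(b)$ is minimax exactly when $s<1/(4p)-1/2$. This is the threshold of \cite{svz}. Below it the minimax rate survives however large $s_2$ is, and at the threshold a factor $(\log n)^{s/(1+4s)}$ is lost. For $r=\infty$ one cannot beat the better of two simple strategies: using a single machine, or using the smallest budget regardless of the data. Part (iii) shows that adapting to a continuum of regularities costs a further logarithmic factor.

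\subsection{General norms and budgets}

Now let $r\in[1,\infty]$, let $S\subset[s_1,s_2]$, and let arbitrary target rates $\rho_{s'}\ge n^{-s'/(1+2s')}$, $s'\in S$, be given. Consider triples $(d,w,\mu)$ where $d$ is a power of two, $d^{-1/2}\le w\le1$ and $\mu>0$. A triple describes a signal in which a fraction $w$ of the $d$ coefficients of one level have size $\sigma\mu$. Put
\[
\eps=\mu w^{1/r},\qquad \mu_s=\mu_s(d)=d^{-s-1/2}/\sigma .
\]
The triple is \emph{relevant} if $\rho_{s'}\le\sigma\sqrt d\,\eps\le d^{-s'}$ for some $s'\in S$. This says that the signal lies in a class over which it is too large to be ignored. The triple is \emph{hidden in $\BB^s$} if $\eps\le\mu_s$, or if
\begin{equation}\label{eq:hidden}
\mu\le1\quad\text{and}\quad w\mu^{2l}\le d^{-1/2}\vee\mu_s^{(2l)\wedge r}\quad\text{for all integers }l\ge1 .
\end{equation}
This says that one machine cannot use the even moments to tell the signal from an element of $\BB^s$. Define
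\[
\CC(s)=1\vee\sup\Big\{\frac{d}{m(\mu\wedge1)^2}:\ (d,w,\mu)\text{ is relevant and hidden in }\BB^s\Big\}.
\]

\begin{theorem}\label{thm:general}
Let $r\in[1,\infty]$ and $\delta\in(0,1)$. For all large $n$, all $1\le m\le n$ and all target rates the following hold.
\begin{itemize}
\item[(i)] If $R(s')\le n^{-\delta}\rho_{s'}$ for all $s'\in S$, then $B(s)+1\ge n^{-\delta}\CC(s)$ for all $s\in[s_1,s_2]$.
\item[(ii)] There is a method with $R(s')\le(\log n)^C\rho_{s'}$ for all $s'\in S$ and $B(s)\le(\log n)^C\CC(s)$ for all $s\in[s_1,s_2]$.
\end{itemize}
\end{theorem}
\begin{proof} See Sections~\ref{sec:gub} and \ref{sec:glb}. \end{proof}

Thus a single method minimizes the communication on all classes at once. For the minimax rates the optimization can be carried out. Define
\[
K_r(s)=N_{s_1}\wedge\Big\{m^2\vee\big(nm^{2/r-1}\big)^{\frac1{1+2s}}\Big\}\qquad\text{for }1\le r<2,
\]
and for $2\le r<\infty$, with $l$ running over the integers and $\max\emptyset=0$,
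\begin{equation}\label{eq:Kr}
K_r(s)=N_s\vee\max_{N_s\le d\le N_{s_1}\wedge m^r}\ d\min_{0\le l<r/2}\Big\{\frac{m^l}{\sqrt d}\vee\Big(\frac n{d^{1+2s}}\Big)^{l}\Big\}^{\frac2{r-2l}} .
\end{equation}

\begin{corollary}\label{cor:Lr}
Let $1\le r<\infty$ and $m=n^p$ with $p\in(0,1]$. Every method with $R(s)\le N_s^{-s}n^{o(1)}$ uniformly over $[s_1,s_2]$ has $B(s)\ge K_r(s)n^{-o(1)}$ for each $s\in[s_1,s_2]$. One such method has $B(s)\le K_r(s)(\log n)^C$ for all $s\in[s_1,s_2]$. Moreover,
\begin{align*}
K_r(s)&=N_s\vee(N_{s_1}\wedge m^2)&&\text{if }2\le r\le3,\\
K_r(s)&=N_s\vee m^{r-1}&&\text{if }r\in[3,4]\cup[5,\infty)\text{ and }N_{s_1}\ge m^r.
\end{align*}
\end{corollary}
\begin{proof} See Section~\ref{sec:Lr}. \end{proof}

Up to factors $n^{o(1)}$, the question of \cite{svz} therefore has a negative answer for every $r<2$, and the same answer for $2\le r\le3$ as for $r=2$. For $r>3$, sparse signals become more expensive than dense ones.

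\section{Proofs for the $L_2$- and $L_\infty$-risk}\label{sec:pf1}

We first fix conventions for this section and the next. Throughout, $n$ is large. At a level $j$ we put $d=2^j$, $\theta=f_j/\sigma$ and $\hat\theta=\hat f_j/\sigma$, where $f_j$ and $\hat f_j$ are the vectors of wavelet coefficients. Machine $i$ observes $\theta+Z^{(i)}$ with $Z^{(i)}\sim N(0,I_d)$, independently over levels and machines. We have $f\in\BB^s$ if and only if $|\theta|_r\le L\mu_s(d)$ at all levels, and by \eqref{eq:wav}
\begin{equation}\label{eq:levels}
\sup_j\sigma\sqrt d\,|\hat\theta-\theta|_r\lesssim\|\hat f-f\|_r\lesssim\sum_j\sigma\sqrt d\,|\hat\theta-\theta|_r .
\end{equation}

\emph{Conventions for lower bounds.} We use signals that vanish outside one level. Then $W^{(i)}=(U,Y^{(i)})$ is generated from $\theta+Z^{(i)}$ by a Markov kernel that does not depend on $\theta$. The messages are independent given $U$. Hence the Kullback--Leibler divergence between two laws of $(U,Y^{(1)},\dots,Y^{(m)})$ is the sum over $i$ of the divergences between the laws of $W^{(i)}$. The weights $2^{-2\ell(y)-1}$ sum to one over all finite strings, so the mutual information satisfies
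\begin{equation}\label{eq:entropy}
I_f(X^{(i)};W^{(i)})\le H_f(Y^{(i)})\le2E_f\ell(Y^{(i)})+1 .
\end{equation}
We also use that $I(X;W)\ge\sum_kI(X_k;W)$ if the components of $X$ are independent.

\emph{Conventions for upper bounds.} An event holds \emph{with high probability} (whp) if it fails with probability $O(n^{-K})$, where $K$ can be made arbitrarily large by adjusting the constants. It suffices to bound $\|\hat f-f\|_r$ whp. Indeed, replace $\hat f$ by zero if $\|\hat f\|_r>2\sup_{g\in\BB^{s_1}}\|g\|_r$. This never increases the loss, and makes it bounded.

By rotating its observation together with $k-1$ private standard normal vectors, a machine obtains $k$ independent $N(\theta/\sqrt k,I_d)$ vectors, which we call \emph{copies}. Since $k$ is fixed, we suppress the factor $\sqrt k$; this affects only constants.

A \emph{full report} consists of the coordinates of one copy, each rounded at random and without bias to an adjacent integer. We encode an integer $y$ by a prefix code of length $O(\log(2+|y|))$. By Jensen's inequality a full report has expected length $O(d\log(2+|\theta|_r))$. One extra bit indicates whether a report is sent, and this decision will always be independent of the reported copy.

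Let $\bar Y$ be the mean of the $M$ reports received; if $M=0$ we put $\hat\theta=0$. Given the set of reporters, $\sqrt M(\bar Y-\theta)$ has independent, centered, uniformly sub-Gaussian coordinates. So whp
\begin{equation}\label{eq:noise}
|\bar Y-\theta|_\infty\le C_1\sqrt{\log n/M},\qquad\text{and}\qquad|\bar Y-\theta|_2\le C_1/\sqrt M\ \text{ if }d\ge(\log n)^2 .
\end{equation}
Finally, for any norm,
\begin{equation}\label{eq:keep}
|y-\theta|\le\eta\quad\Longrightarrow\quad\big|y1\{|y|>2\eta\}-\theta\big|\le|\theta|\wedge3\eta .
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}(i)}\label{sec:lb}

Let $I_j$ be the average over $i$ of the mutual information, under $f=0$, between $W^{(i)}$ and the level $j$ observations of machine $i$. By \eqref{eq:entropy}, $\sum_jI_j\le2B_0+1$. It is therefore enough to show that
\begin{equation}\label{eq:goal}
I_j\ge\gamma(d,q)/2\qquad\text{whenever } s\in S,\ d=2^j=D_s,\ q=q_s .
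\end{equation}
Put $\Lambda=\log(e/q)$, $a=\min(1/3,L/2,\sqrt\kappa/4)$ and $\mu=a\mu_s$. By \eqref{eq:levels}, $E_\theta|\hat\theta-\theta|_r\le Cc\mu_s$ whenever $|\theta|_r\le2\mu$. We take $c$ small compared with $a$.

\emph{The case $r=\infty$.} Here $\mu=at$. Let $P_k$ be the law of $U$ and the messages when $\theta=\mu e_k$, with $e_k$ the $k$th unit vector, and let $P_0$ be their law when $\theta=0$. The events $A_k=\{|\hat\theta-\mu e_k|_\infty<\mu/2\}$ are disjoint, and $P_k(A_k)\ge1/2$ by Markov's inequality. Since $\sum_kP_0(A_k)\le1$, data processing and convexity give
\[
\frac1d\sum_k\KL(P_k\|P_0)\ge\tfrac12\log d-\log2\ge\tfrac\kappa4\log n .
\]
Apply Lemma~\ref{lem:kl} with $\eta=q$ to each machine and coordinate. As $a\le1/3$ and $m\mu^2=a^2q^{-1}\log n$, the left side is at most
\[
4m\mu^2e^{t^2+t\sqrt\Lambda}\frac{I_j}d+2m\mu^2q=a^2\log n\Big(\frac{4I_j}{\gamma(d,q)}+2\Big).
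\]
Now \eqref{eq:goal} follows from $a^2\le\kappa/16$.

\emph{The case $r=2$.} Here $\mu^2=a^2/(qm)$ and $\sqrt d\mu^2=a^2t$. Let $\theta\sim N(0,\mu^2I_d)$ and project $\hat\theta$ on the ball $\{|\cdot|_2\le2\mu\}$. For $\theta$ in this ball, $E_\theta|\hat\theta-\theta|_2^2\le4\mu\,Cc\mu_s\le\mu^2/4$. Outside the ball the squared loss is at most $4|\theta|_2^2$, which contributes $o(\mu^2)$ because $d\ge n^\kappa$. Hence $E\|\hat\theta-\theta\|^2\le d\mu^2/2$.

Let $T=\sum_iZ^{(i)}-\theta/\mu^2$. The formula for the Gaussian posterior mean shows that $T$ has conditional mean zero given all observations, so $E\langle\hat\theta-\theta,T\rangle=d$. Conditioning on $\theta$, $U$ and the messages replaces $Z^{(i)}$ in $T$ by $E(Z^{(i)}\mid\theta,W^{(i)})$. Given $(\theta,U)$ these vectors are independent and centered. The Cauchy--Schwarz inequality gives
\[
d^2\le\frac{d\mu^2}2\Big(\frac d{\mu^2}+\sum_iF_i\Big),\qquad F_i=E\big\|E(Z^{(i)}\mid\theta,W^{(i)})\big\|^2 .
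\]
Thus $m^{-1}\sum_iF_i\ge dq/a^2\ge9dq$. On the other hand, Lemma~\ref{lem:fisher} gives $m^{-1}\sum_iF_i\le4e^{t^2+t\sqrt\Lambda}I_j+3dq$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}\label{sec:ub}

We first treat one level. Put $\eps_1=(\sigma^2\nu)^{-1/2}$. This equals $m^{-1/2}$ for $r=2$ and $\sqrt{\log n/m}$ for $r=\infty$.

\begin{lemma}\label{lem:level}
Let $(\log n)^5\le d\le n$ and $n^{-2}\le q\le1$. There is a method for estimating $\theta\in\mathbb R^d$ such that, uniformly in $\theta$:
\begin{itemize}
\item[(a)] whp $|\hat\theta-\theta|_r\lesssim|\theta|_r\wedge(\eps_1/\sqrt q)$;
\item[(b)] the expected message length is $O(d\log(2+|\theta|_r/\eps_1))$;
\item[(c)] if $|\theta|_r\le\eps_1$, the expected message length is $O(1+\gamma(d,q))$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $t=t(d,q)$ and $\Lambda=\log(e/q)$. In the first two cases below the machines send full reports. The center applies the rule \eqref{eq:keep} to $\bar Y$, with the norm $|\cdot|_r$ and $\eta=C_1\eps_1\sqrt{m/M}$. In these cases $\eps_1\le1$, so (b) holds. By \eqref{eq:noise}, (a) follows if $M\gtrsim qm$ whp whenever $|\theta|_r\ge80\eps_1/\sqrt q$.

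\emph{Case 1: $t\sqrt\Lambda\le1$.} Each machine reports with probability $1\wedge C_2q$. Since $t\le1$ we have $qm\ge\log n$, so $M\ge qm$ whp by Chernoff's bound. Part (c) holds because $\gamma(d,q)\ge e^{-2}dq$.

\emph{Case 2: $t\sqrt\Lambda>1$ and $r=2$.} Put $\omega^2=t\sqrt d=d\eps_1^2/q$ and $h=t\wedge\omega$, and note that $\omega^2>\sqrt{d/\Lambda}\gtrsim(\log n)^2$. Let $\bPhi(z)=q/2$. A machine makes three copies $X_1,X_2,X_3$ and reports $X_3$ if
\[
\langle X_1,X_2\rangle/\|X_1\|>z+9h .
\]
Given $X_1$, this statistic is $N(\xi,1)$ with $\xi=\langle X_1,\theta\rangle/\|X_1\|$. Whp we have $|\langle X_1-\theta,\theta\rangle|\le\omega\|\theta\|/2$ and $\sqrt d/2\le\|X_1\|\le\|\theta\|+2\sqrt d$. On this event
\[
\|\theta\|\le\omega\ \Rightarrow\ \xi\le\omega\wedge3t\le3h,\qquad
\|\theta\|\ge80\omega\ \Rightarrow\ \xi\ge\frac{\|\theta\|}4\wedge\frac{\|\theta\|^2}{8\sqrt d}\ge10h .
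\]
In the first situation, Lemma~\ref{lem:gauss} bounds the reporting probability by
\[
\bPhi(z+6h)+O(n^{-K})\le q\,e^{-h\sqrt\Lambda-h^2}+O(n^{-K}).
\]
Either $h=t$ or $h>\sqrt d$, so (c) follows.

In the second situation the reporting probability is at least $\bPhi(z-h)-O(n^{-K})\ge q/3$. If $qm\ge(\log n)^{3/2}$, then $M\ge qm/6$ whp. Otherwise $h\ge\log n$ while $z\lesssim\sqrt{\log n}$, and whp all machines report. This proves (a).

\emph{Case 3: $t\sqrt\Lambda>1$ and $r=\infty$.} Here $t=\eps_1/\sqrt q$. Let $\beta=C_2\log n/m$ if this is at most $1/4$, and $\beta=1/2$ otherwise. Let $\bPhi(z)=\beta$ and $k_0=\lceil\beta m\rceil$. We have $\beta\lesssim\log n/m=qt^2$, so Lemma~\ref{lem:gauss} gives $\Lambda\le C(1+z)^2+\log t^2$. Considering $t\le1$ and $t>1$ separately, we obtain
\begin{equation}\label{eq:tz}
t(1+z)\ge c,\qquad t\sqrt\Lambda\le Ct(1+z)+t^2 .
\end{equation}

Let $Z_*$ be the $k_0$th largest of $m$ independent standard normal variables. We claim that whp
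\begin{equation}\label{eq:order}
|Z_*-z|\le C_3t .
\end{equation}
If $\beta\le1/4$, Chernoff's bound places $Z_*$ between $\bPhi^{-1}(2\beta)$ and $\bPhi^{-1}(\beta/2)$ with probability at least $1-2e^{-\beta m/6}$. By Lemma~\ref{lem:gauss} both points are within $C/(1+z)\lesssim t$ of $z$. If $\beta=1/2$, then $z=0$ and $m\lesssim\log n\le mt^2$. The event $|Z_*|>C_3t$ then forces the sum of squares of the $m$ variables to exceed $C_3^2(\log n)/2$, which whp does not happen. This proves \eqref{eq:order}.

Put $\tau=z+C_4t$ with $C_4\ge C_3+1$. A machine with observation $X$ transmits the index $k$, the sign of $X_k$ and $\lceil(|X_k|-\tau)/t\rceil$ for every $k$ with $|X_k|>\tau$. If at least $k_0$ positive values arrive for coordinate $k$, the center knows the $k_0$th largest observation of that coordinate to within $t$. It subtracts $z$ to get $\hat\theta_k$. Otherwise, if at least $k_0$ negative values arrive, it proceeds symmetrically. In all other cases $\hat\theta_k=0$.

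Suppose \eqref{eq:order} holds for the noise in every coordinate and for its negative. In the first two situations $|\theta_k|\ge t$ and the error is at most $(C_3+1)t$. In the third, $|\theta_k|\le(C_3+C_4)t$. This gives (a).

If $J$ indices are transmitted, we encode $J$ and the gaps between successive indices. By concavity of the logarithm the message has length at most
\[
C\Big\{1+J\log(ed/J)+\sum_k\log\big(1+(|X_k|-\tau)_+/t\big)\Big\}.
\]
By Lemma~\ref{lem:gauss} and \eqref{eq:tz}, $E(|X_k|-\tau)_+\le|\theta_k|+Ct$. Since $t\ge\eps_1$, this gives (b).

Finally let $|\theta|_\infty\le\eps_1\le t$ and put $y=z+(C_4-1)t$. Then $EJ\le2d\bPhi(y)$ and $E(|X_k|-\tau)_+/t\lesssim\bPhi(y)$. By Jensen's inequality and Lemma~\ref{lem:gauss} the expected length is at most a multiple of
\[
1+d(1+y)^2\bPhi(y)\lesssim1+dq\,t^2(1+y)^2\exp\Big(-\frac{C_4-1}3\,t(1+z)-\frac{(C_4-1)^2}6\,t^2\Big).
\]
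We have $t^2(1+y)^2\lesssim e^{t(1+z)+t^2}$. For large $C_4$, part (c) now follows from \eqref{eq:tz}.
\end{proof}

We now combine the levels. At the levels with $d<(\log n)^5$ all machines send full reports and $\hat\theta=\bar Y$. This costs $O((\log n)^6)$ bits and whp contributes $O((\log n)^3/\sqrt n)$ to the loss. Both amounts are negligible. At the levels with $d>\max_sD_s$ we put $\hat\theta=0$. At the remaining levels we use Lemma~\ref{lem:level} with
\[
q^{(j)}=\sup\big\{q_s(d/D_s)^{1/2}:\ s\in S,\ D_s\ge d\big\}.
\]

Let $f\in\BB^s$ with $s\in S$. By (a), a level with $d\le D_s$ whp contributes to \eqref{eq:levels} at most a multiple of
\[
\sqrt{d/(q^{(j)}\nu)}\le D_s^{-s}(d/D_s)^{1/4}.
\]
A level with $d>D_s$ contributes $O(d^{-s})$. Summing gives the risk bound.

Now let $f\in\BB^s$ with $s\in[s_1,s_2]$, so that $|\theta|_r/\eps_1\le L(N_s/d)^{s+1/2}$. By (b), the levels at which this bound exceeds one cost $O(N_s)$ bits together. At the other levels (c) applies. Replacing $(D_{s'},q_{s'})$ by $(d,q_{s'}(d/D_{s'})^{1/2})$ decreases neither $t$ nor $\log(e/q)$. Hence
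\[
\gamma(d,q^{(j)})\le\sup_{s'\in S:\,D_{s'}\ge d}(d/D_{s'})^{3/2}\gamma(D_{s'},q_{s'}).
\]
Bounding the supremum by a sum over the values of $D_{s'}$ gives $\sum_j\gamma(d,q^{(j)})\le2\Gamma$. So $B(s)\lesssim N_s+\Gamma$. \qed

\subsection{Proofs of Corollaries \ref{cor:sup} and \ref{cor:rates}}\label{sec:cors}

We apply Theorem~\ref{thm:sharp} with $\kappa=1/(3+2s_2)$.

For Corollary~\ref{cor:sup}(i) take $S=\{s_1\}$ and $D_{s_1}\asymp N_{s_1}$ so small that $KN_{s_1}^{-s_1}\le cD_{s_1}^{-s_1}$. Then $q_{s_1}\asymp1$, and the exponent in \eqref{eq:gamma} is at least $-C_K(1+\log n/m)$. For (ii) take $S=[s_1,s_2]$ and $D_s\in(N_s/(2K),N_s/K]$. Then $t^2\ge K\log n/m$, so $\Gamma\le2N_{s_1}n^{-K/m}$. If $m$ is bounded we may take $K\ge m$. If $m\to\infty$ along a subsequence, then (i) gives $B_0\ge N_{s_1}n^{-o(1)}\gg N_{s_2}$ there. The last assertion is immediate.

For Corollary~\ref{cor:rates} put $D^{\rm loc}=(\rho_s^{\rm loc})^{-1/s}$ and $D^{\rm com}(b)=(\nu b)^{1/(2+2s)}$. For a target value $D=D_s$ we have
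\begin{equation}\label{eq:Dq}
Dq_s=b\,\big(D/D^{\rm com}(b)\big)^{2+2s},\qquad t=\sqrt{\log n}\,\big(D^{\rm loc}/D\big)^{\chi},
\end{equation}
where $\chi=2s+1/2$ for $r=2$ and $\chi=s+1/2$ for $r=\infty$. So $\gamma\le b$ if $D\le D^{\rm com}(b)$, and $\gamma\le1$ if $D\le D^{\rm loc}$. Rounding $\rho_s(b)^{-1/s}$ down to a power of two gives the upper bound in (i). With $b/\log n$ in place of $b$ we get (ii), because $\Gamma$ has $O(\log n)$ nonzero terms.

For the lower bound in (i), suppose that $R(s)=o(\rho_s(b))$ along a subsequence. By the classical minimax bound, $D^{\rm loc}\vee D^{\rm com}(b)=o(N_s)$ there. Fix a large $K$ and round $K(D^{\rm loc}\vee D^{\rm com}(b))$ up to a power of two $D$. Theorem~\ref{thm:sharp}(i) applies to this target eventually.

If $D^{\rm com}(b)$ is polynomially larger than $D^{\rm loc}$, then $t\le n^{-c}$ and $\gamma\ge K^2b/2$. If it is polynomially smaller, then $Dq_s\ge n^{c'}b$ with $c'>0$ independent of $K$, while $t\le\sqrt{\log n/K}$. Hence $\gamma\ge n^{c'-3/\sqrt K}b$. For large $K$ both cases contradict $B_0\lesssim b$.

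For (iii), suppose that the supremum tends to zero along a subsequence. Take $S=I$ and round $KD^{\rm com}(b/\log n)$ up to a power of two $D_s$. Then $\gamma(D_s,q_s)\ge K^2b/(2\log n)$ for all $s\in I$, and $D_s$ takes at least $c\log n$ different values. So $\Gamma\ge cK^2b/2$, which is again a contradiction. \qed

\section{Proofs for general norms}\label{sec:pf2}

Since $\rho_{s'}\ge n^{-s'/(1+2s')}$, every relevant triple satisfies
\begin{equation}\label{eq:rel}
d\le n^{1/(1+2s_1)},\qquad\mu\ge\eps\ge m^{-1/2},\qquad\frac d{m(\mu\wedge1)^2}\le d .
\end{equation}
For finite $r$ we put $l_0=\lfloor r/2\rfloor$.

\subsection{Proof of Theorem \ref{thm:general}(ii)}\label{sec:gub}

Write $\lambda=\log n$. If no $s'\in S$ satisfies $\rho_{s'}\le d^{-s'}$, we put $\hat\theta=0$ at that level. Otherwise choose such an $s'$ with $\rho_{s'}$ at most twice the infimum over all of them, and set $\eps=\rho_{s'}/(\sigma\sqrt d)$. Every triple $(d,w,\mu)$ with $\mu w^{1/r}=\eps$ is then relevant.

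We construct a method for this level such that whp
\begin{equation}\label{eq:levelgoal}
|\hat\theta-\theta|_r\lesssim|\theta|_r\wedge\lambda^C\eps ,
\end{equation}
and whose cost on $\BB^s$ is at most $\lambda^C\CC(s)$. This suffices. There are $O(\lambda)$ active levels, and over $\BB^{s'}$ the levels with $d^{-s'}<\rho_{s'}$ contribute $O(\rho_{s'})$ in total to \eqref{eq:levels}.

\emph{The method.} First let $r<\infty$. The \emph{scales} are the numbers $\mu\in\{\eps,2\eps,4\eps,\dots\}$ with $\mu\le1$, and $w_\mu=(\eps/\mu)^r$. The function $h(x)=1-\sqrt2e^{-x^2/2}$ is bounded by one. For $Z$ standard normal, $Eh(u+Z)=1-e^{-u^2/4}\asymp u^2\wedge1$. From copies $X_1,\dots,X_{l_0+1}$ a machine computes
\[
T_l=\frac1d\sum_{k=1}^d\prod_{a=1}^lh(X_{a,k}),\qquad1\le l\le l_0+1 .
\]
By Hoeffding's inequality $|T_l-ET_l|\le\lambda d^{-1/2}$ whp. Moreover,
\begin{equation}\label{eq:ET}
ET_l\asymp\frac1d\sum_k(\theta_k^2\wedge1)^l\le|\theta|_r^{(2l)\wedge r}.
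\end{equation}
The machine \emph{suspects} the scale $\mu$ if $T_l+\lambda d^{-1/2}\ge\lambda^2w_\mu\mu^{2l}$ for all $l\le l_0+1$. For $r=\infty$ the only scale is $\eps$, provided $\eps\le1$, and it is always suspected.

Let $\tau=C\sqrt\lambda$ be such that whp all noise variables are bounded by $\tau$. The machine raises an \emph{alarm} if the vector with coordinates $X_{1,k}1\{|X_{1,k}|>2\tau\}$ has $|\cdot|_r$-norm larger than $\lambda\eps$.

Let $\hat\mu$ be the smallest suspected scale. If there is none, put $\hat\mu=1$ in case of an alarm and $\hat\mu=\infty$ otherwise. The machine sends a full report of a further copy with probability $1\wedge\lambda^2/(m\hat\mu^2)$. The center applies \eqref{eq:keep} to each coordinate of $\bar Y$, with $\eta=C_1\sqrt{\lambda/M}$. So whp $|\hat\theta_k-\theta_k|\le|\theta_k|\wedge3\eta$ for all $k$.

\emph{Accuracy.} For finite $r$, call a scale \emph{heavy} if at least $\lambda^3w_\mu d$ coordinates satisfy $|\theta_k|\ge\mu$. For $r=\infty$, call the only scale heavy if it exists. By \eqref{eq:ET}, whp all machines suspect all heavy scales. Let $\mu_*$ be the smallest heavy scale, and $\mu_*=1$ if there is none. Splitting the coordinates dyadically gives
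\begin{equation}\label{eq:dyadic}
\big|(|\theta_k|\wedge\mu_*)_{k\le d}\big|_r\lesssim\lambda^4\eps ,
\end{equation}
because each of the $O(\lambda)$ non-heavy scales contributes at most $(2\mu)^r\lambda^3w_\mu=2^r\lambda^3\eps^r$ to the $r$th power. For $r=\infty$ the bound is immediate.

Suppose that there is a heavy scale, or that all machines raise an alarm. Then whp all machines have $\hat\mu\le\mu_*$, and $M\ge m\wedge\lambda^2/(2\mu_*^2)$. Since $\mu_*\ge m^{-1/2}$, this gives $\eta\lesssim\sqrt\lambda\,\mu_*$, and \eqref{eq:levelgoal} follows from \eqref{eq:dyadic}.

Otherwise $\mu_*=1$ and some machine raises no alarm. Then the coordinates with $|\theta_k|>3\tau$ form a vector of norm at most $2\lambda\eps$. By \eqref{eq:dyadic} the others form a vector of norm $O(\tau\lambda^4\eps)$. So \eqref{eq:levelgoal} holds again.

\emph{Communication.} Let $|\theta|_r\le L\mu_s$. Whp an alarm implies $|\theta|_r\ge\lambda\eps/2$, hence $\eps\le\mu_s$. The triple $(d,1,\eps)$ is then hidden, and $d/m\le\CC(s)$.

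Next let $r<\infty$ and let $\mu$ be suspected. By \eqref{eq:ET}, whp $w_\mu\mu^{2l}\le d^{-1/2}\vee\mu_s^{(2l)\wedge r}$ for $l\le l_0+1$, and therefore for all $l$. If $w_\mu\ge d^{-1/2}$, the triple $(d,w_\mu,\mu)$ is hidden. If not, the triple $(d,d^{-1/2},\eps d^{1/(2r)})$ is hidden and its last entry is smaller than $\mu$. This second triple also covers $r=\infty$.

In all cases $d/(m\hat\mu^2)\le\CC(s)$ whp. So the reporting probability is at most $\lambda^2\CC(s)/d+O(n^{-K})$. A report has expected length $O(d\lambda)$, which finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:general}(i)}\label{sec:glb}

We may assume $\CC(s)>n^\delta$. Choose a relevant triple $(d,w,\mu)$, hidden in $\BB^s$, with $d/(m(\mu\wedge1)^2)\ge\CC(s)/2$. Then $d\ge n^\delta/2$ by \eqref{eq:rel}. For $r=\infty$ we may take $w=d^{-1/2}$. By relevance and \eqref{eq:levels},
\begin{equation}\label{eq:acc}
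E_\theta|\hat\theta-\theta|_r\le Cn^{-\delta}\eps\qquad\text{whenever }|\theta|_r\le L\eps .
\end{equation}

If $\mu>1$, then $\eps\le\mu_s$. Let $\theta$ be uniform on $\{0,L\eps\}^d$, so that the signal lies in $\BB^s$. By \eqref{eq:acc} the center recovers all but an expected fraction $o(1)$ of the coordinates. By Fano's inequality the messages then have entropy at least $d/2$. So $m(2B(s)+1)\ge d/2$, which suffices.

From now on $\mu\le1$. Put $\alpha=n^{-\delta/2}$, $\bar\mu=\alpha\mu$ and $\bar\eps=\alpha\eps$.

\begin{lemma}\label{lem:priors}
For large $n$ there are probability measures $\pi_0,\pi_1$ on $[-1,1]$ with the following properties.
\begin{itemize}
\item[(a)] $\pi_1\{0\}\ge1/2$ and $\pi_1\{\bar\mu\}\ge w/8$.
\item[(b)] With probability $1-O(e^{-c\sqrt d})$, a vector $\theta\sim\pi_0^{\otimes d}$ has $|\theta|_r\le L\mu_s$. With the same probability, $\theta\sim\pi_1^{\otimes d}$ has $|\theta|_r\le2\bar\eps$ and at most $C_*wd$ coordinates with $|\theta_k|>\bar\mu/4$.
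\item[(c)] The densities $p_i=(\pi_i*\varphi)^{\otimes d}$ satisfy $\int(p_1/p_0)^up_0\le2$ for each fixed integer $u\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi=(w/8)(\delta_{\bar\mu}+\delta_{-\bar\mu})$. In a sample of size $d$, at most $wd$ points come from the component $\xi$, except with probability $e^{-c\sqrt d}$. So if $\bar\eps\le L\mu_s$ we can take $\pi_0=\pi_1=\xi+(1-w/4)\delta_0$.

Assume now $\bar\eps>L\mu_s$. Then $\mu_s\lesssim\bar\mu$ and $\eps>\mu_s$, so \eqref{eq:hidden} holds. Let $k$ be the number of $l\in\{1,\dots,l_0+1\}$ with $w\bar\mu^{2l}>\alpha^2d^{-1/2}$. For $r=\infty$ no $l$ has this property; we then put $k=0$ and are in the first case below. By \eqref{eq:hidden},
\begin{equation}\label{eq:slack}
\alpha^2d^{-1/2}<w\bar\mu^{2l}\le\alpha^2\mu_s^{(2l)\wedge r},\qquad1\le l\le k .
\end{equation}

We choose nodes $y_1,\dots,y_K$ as follows.
\begin{itemize}
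\item If $k\le l_0$, let $K=k$ and $y_i=i\mu_s^2$. We call these nodes small.
\item If $k=l_0+1$, fix an integer $K>l_0+1+1/\delta$. Take the small nodes $y_i=i\mu_s^2$ for $i\le l_0$ and the large nodes $y_i=i\alpha$ for $l_0<i\le K$.
\end{itemize}
Let $P_i$ be the Lagrange basis polynomial of $y_i$ for the nodes $0,y_1,\dots,y_K$. Define the signed measure
\[
\zeta=\frac w8\sum_{i=1}^KP_i(\bar\mu^2)\big(\delta_{\sqrt{y_i}}+\delta_{-\sqrt{y_i}}\big).
\]
Let $\pi_0$ be $\zeta_+$ and let $\pi_1$ be $\xi+\zeta_-$, each completed to a probability measure by an atom at zero. We check below that $\zeta$ has total variation $o(1)$, so this is possible and (a) holds. Both measures are symmetric, and by interpolation their moments agree up to order $2K$.

Let $k'=k\wedge l_0$ be the number of small nodes. Since $\mu_s^2\lesssim\bar\mu^2\le\alpha^2$, the product formula for $P_i$ gives
\[
|P_i(\bar\mu^2)|\lesssim(\bar\mu/\mu_s)^{2k'}\ \text{ at small nodes},\qquad|P_i(\bar\mu^2)|\lesssim(\bar\mu^2/\alpha)^{l_0+1}\ \text{ at large nodes}.
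\]
By \eqref{eq:slack}, the small nodes carry mass $O(\alpha^2)$ and the large nodes carry mass $O(\mu_s^r\alpha^{1-l_0})$. Since $r/2\ge l_0$ and $\mu_s^2\le\alpha$, it follows that
\[
|\zeta|(\mathbb R)\lesssim\alpha,\qquad\int|x|^r\,d|\zeta|\lesssim\alpha\mu_s^r .
\]

Every atom $x$ of $\zeta$ satisfies $|x|^r\lesssim\sqrt d\,\mu_s^r$. For the large nodes this holds because \eqref{eq:slack} with $l=l_0+1$ gives $\mu_s^r>d^{-1/2}$. By Bernstein's inequality, the coordinates drawn from $\zeta_\pm$ form a vector of norm at most $L\mu_s<\bar\eps$, except with probability $e^{-c\sqrt d}$. This gives the norm bounds in (b). The bound on the number of large coordinates follows by Markov's inequality if $r<\infty$, and from $\zeta=0$ if $r=\infty$.

For (c), put $\beta=\alpha^2d^{-1/2}$ and let $l>K$. If $k\le l_0$, the moments of order $2l$ differ by at most $C^lw\bar\mu^{2l}\le C^l\beta$, by the definition of $k$. If $k=l_0+1$, they differ by at most $(C\alpha)^l\le C^l\beta$, by the choice of $K$.

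Expand $e^{xy-y^2/2}=\sum_l\mathrm{He}_l(x)y^l/l!$ in Hermite polynomials, and use that $\sum_l|\mathrm{He}_l(x)|C^l/l!\le e^{C|x|+C^2/2}$. Since $\pi_0*\varphi\ge\varphi/2$, the function $v=(\pi_1*\varphi)/(\pi_0*\varphi)-1$ satisfies $|v(x)|\lesssim\beta e^{C|x|}$. It has mean zero under $\pi_0*\varphi$. Therefore
\[
\int(p_1/p_0)^up_0\le(1+C_u\beta^2)^d\le\exp(C_u\alpha^4)\le2 .\qedhere
\]
\end{proof}

Put $b=B(s)+1$ and suppose that $b\le d/(m\mu^2)$. We derive a contradiction, which proves the theorem. Let $g(x)$ be the average over $i$ of the conditional mean of $\ell(Y^{(i)})\wedge n^4$, given that machine $i$ observes $x$ at this level. By Lemma~\ref{lem:priors}(b), $\int gp_0\le b$. H\"older's inequality and part (c) with $u\ge16/\delta$ give
\begin{equation}\label{eq:transfer}
\int gp_1\le2n^{4/u}b\le2n^{\delta/4}b .
\end{equation}
Now let $\theta\sim\pi_1^{\otimes d}$, and replace every message longer than $n^4$ by the empty string. Since $m,b\le n$, this changes some message only with probability $o(1)$.

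Let $Q_\theta$ be the law of $U$ and the modified messages. Apply Lemma~\ref{lem:kl} with $\eta=1/n$; the exponential factor there tends to one. Together with \eqref{eq:entropy} and \eqref{eq:transfer} this yields
\[
\frac1d\sum_kE\,\KL(Q_{\theta+\bar\mu e_k}\|Q_\theta)\lesssim\frac{m\bar\mu^2n^{\delta/4}b}d+\bar\mu^2\lesssim n^{-3\delta/4}.
\]
Recall that $\pi_1\{0\}\ge1/2$. By Pinsker's inequality, the laws with $\theta_k=0$ and $\theta_k=\bar\mu$ are at total variation distance $o(1)$, on average over $k$ and the other coordinates. So for any tests $\phi_k$ based on $U$ and the modified messages, the number of errors
\[
\Delta=\#\{k:\theta_k=0,\ \phi_k=1\}+\#\{k:\theta_k=\bar\mu,\ \phi_k=0\}
\]
satisfies $E\Delta\ge(1-o(1))wd/8$.

Take $\phi_k=1\{\hat\theta_k>\bar\mu/2\}$, but reset all tests to zero if more than $(C_*+1)wd$ of them equal one. On the event in Lemma~\ref{lem:priors}(b) we have $\Delta\le(2C_*+1)wd$. By \eqref{eq:acc}, with probability $1-o(1)$ we also have $|\hat\theta-\theta|_r\le\bar\eps/64$. In that case at most $wd/16$ coordinates are estimated with error $\bar\mu/4$ or more. Then no reset occurs and $\Delta\le wd/16$. Hence $E\Delta\le(1+o(1))wd/16$, a contradiction. \qed

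\subsection{Proof of Corollary \ref{cor:Lr}}\label{sec:Lr}

Take $S=[s_1,s_2]$ and $\rho_{s'}=N_{s'}^{-s'}$. We first show that $\CC(s)\asymp K_r(s)$, for any real $m\in[1,n]$.

Triples with $d\le N_s$ contribute at most $N_s$ by \eqref{eq:rel}. The triple $(d,1,\mu_s)$ with $d\in(N_s/2,N_s]$ contributes an amount of this order. So let $N_s<d\le N_{s_1}$ and put $a=n/d^{1+2s}$. Then $a\le N_s/d<1$ and $\mu_s^2=a/m$. Relevant triples have $\eps\ge m^{-1/2}>\mu_s$, so they are hidden only through \eqref{eq:hidden}. All triples with $\eps=m^{-1/2}$ are relevant, as is seen by choosing $s'$ with $N_{s'}=d$.

Let $r<2$. Then $w\mu^2\ge\eps^2\ge1/m$, so \eqref{eq:hidden} requires $1/m\le d^{-1/2}\vee(a/m)^{r/2}$. This means $d\le m^2$ or $d^{1+2s}\le nm^{2/r-1}$. Conversely, in that case $(d,1,m^{-1/2})$ is hidden and contributes $d$.

Let $r\ge2$ and write $v=m\mu^2\in[1,m]$. The contribution of the triple is $d/v$. We have $w\ge v^{-r/2}$, with equality if $\eps=m^{-1/2}$. So \eqref{eq:hidden} requires
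\begin{equation}\label{eq:v}
v^{l-r/2}\le m^ld^{-1/2}\vee a^l,\qquad1\le l\le r/2 .
\end{equation}
If $d>m^r$, the left side exceeds $m^ld^{-1/2}$. Taking $l=l_0$ gives $v^{-l_0}\le v^{l_0-r/2}\le a^{l_0}$, so that $d/v\le da\le N_s$.

If $d\le m^r$, then \eqref{eq:v} and $v\ge1$ bound $1/v$ by the minimum in \eqref{eq:Kr}. Conversely, define $1/v$ to be that minimum. Since $m\ge d^{1/r}$ we have $v\le d^{1/r}\le m$. Thus $\mu=\sqrt{v/m}\le1$ and $w=v^{-r/2}\ge d^{-1/2}$. Condition \eqref{eq:hidden} holds for $2l<r$ by construction. It holds for $2l\ge r$ because $w\mu^{2l}\le m^{-r/2}\le d^{-1/2}$. Restricting $d$ to powers of two changes only constants, so $\CC(s)\asymp K_r(s)$.

The upper bound now follows from Theorem~\ref{thm:general}(ii). For the lower bound take a small $\eta>0$ and put $\tilde n=n^{1-\eta}$ and $\tilde m=mn^{-\eta}$. Apply Theorem~\ref{thm:general}(i) with $\rho_{s'}=\tilde n^{-s'/(1+2s')}$ and $\delta=\eta s_1/(2+4s_1)$. Since $\tilde m/\tilde n=\sigma^2$, the relevant and hidden triples are those found above for the pair $(\tilde n,\tilde m)$. So $B(s)+1\gtrsim n^{-\delta-\eta}\tilde K_r(s)$, where $\tilde K_r$ is computed from $(\tilde n,\tilde m)$. The exponent of $n$ in $\tilde K_r(s)$ is continuous in $\eta$, and we let $\eta\to0$.

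It remains to simplify \eqref{eq:Kr}. The case $r=2$ is immediate. If $r/4\le l<r/2$, then $da^{2l/(r-2l)}\le da\le N_s$, so the second entry in braces can be ignored for such $l$.

For $2<r\le3$ we are left with $d\min\{1,(m^2/d)^{1/(r-2)}\}$, which is maximal at $d=m^2$. For $r\in[3,4]\cup[5,\infty)$ there is an integer $l$ with $r/4\le l\le(r-1)/2$. For this $l$, the function $d\mapsto d(m^l/\sqrt d)^{2/(r-2l)}$ is nondecreasing and equals $m^{r-1}$ at $d=m^r$. At $d=m^r$ every term in the minimum is at least $1/m$. This gives the two formulas. \qed

\section{Technical lemmas}\label{sec:lemmas}

We use three standard facts about $P=N(0,I_d)$, see \cite{blm,lm}. First, if $h$ is Lipschitz with constant $M$, then for every probability measure $Q$
\begin{equation}\label{eq:T1}
(E_Qh-E_Ph)^2\le2M^2\,\KL(Q\|P).
\end{equation}
In particular, the mean of $Q$ has squared norm at most $2\KL(Q\|P)$. Second, the Poincar\'e inequality $\mathrm{Var}_Ph\le E_P\|\nabla h\|^2$ holds. Third, $P(\|Z\|^2>d+2\sqrt{dx}+2x)\le e^{-x}$ for $x>0$.

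\begin{lemma}\label{lem:gauss}
For $z,h\ge0$ and $Z$ standard normal,
\[
\bPhi(z+h)\le\bPhi(z)e^{-h(1+z)/3-h^2/6},\qquad\log\frac e{2\bPhi(z)}\le(1+z)^2,\qquad E(Z-z)_+\le\frac{3\bPhi(z)}{1+z}.
\]
\end{lemma}
\begin{proof}
The hazard rate satisfies $(1+x)/3\le\varphi(x)/\bPhi(x)\le1+x$ for $x\ge0$. Integrating gives the first two bounds. Integrating the first bound over $h$ gives the third.
\end{proof}

The next two lemmas bound what a message reveals about a nonzero signal in terms of the information it carries when the signal is zero.

\begin{lemma}\label{lem:kl}
Let $W$ be generated from $X\sim N(\theta,1)$ by a Markov kernel, and let $Q_\theta$ be its law. Let $I$ be the mutual information between $X$ and $W$ when $\theta=0$. Then for $\mu>0$ and $0<\eta\le1$,
\[
\KL(Q_\mu\|Q_0)\le4\mu^2\exp\Big(7\mu^2+3\mu\sqrt{\log(1/\eta)}\Big)I+2\mu^2\eta .
\]
\end{lemma}
\begin{proof}
All expectations are taken under $\theta=0$. Let $g(x)=e^{\mu x-\mu^2/2}$ and $h(x)=g(x\wedge z)$, where $z=2\mu+\sqrt{2\mu^2+2\log(1/\eta)}$. Bounding the divergence by the $\chi^2$-divergence,
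\[
\KL(Q_\mu\|Q_0)\le\mathrm{Var}\,E(g(X)\mid W)\le2\,\mathrm{Var}\,E(h(X)\mid W)+2\,\mathrm{Var}\big((g-h)(X)\big).
\]
The function $h$ has Lipschitz constant at most $\mu e^{\mu z}$. By \eqref{eq:T1}, applied to the law of $X$ given $W$, the first term is at most $4\mu^2e^{2\mu z}I$. Here $2\mu z\le7\mu^2+3\mu\sqrt{\log(1/\eta)}$. By the Poincar\'e inequality, the second term is at most $2\mu^2e^{\mu^2}\bPhi(z-2\mu)\le2\mu^2\eta$.
\end{proof}

\begin{lemma}\label{lem:fisher}
Let $\theta\sim N(0,\mu^2I_d)$ and $Z\sim N(0,I_d)$ be independent, and let $W$ be generated from $X=\theta+Z$ by a Markov kernel $\mathcal K$. Let $I$ be the mutual information between the input and the output of $\mathcal K$ when the input is $N(0,I_d)$. Let $q\in(0,1]$, $\Lambda=\log(e/q)$ and $\tau=\sqrt d\mu^2$. If $d\ge8\vee2\Lambda$, then
\[
E\|E(Z\mid\theta,W)\|^2\le4e^{\tau^2+3\tau\sqrt\Lambda}\,I+3dq .
\]
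\end{lemma}
\begin{proof}
Let $A=\{\|X\|^2\le(1+\mu^2)(d+4\sqrt{2d\Lambda})\}$, so that $P(A^c)\le e^{-2\Lambda}=(q/e)^2$. Let $\mathcal L$ be the density of the marginal law $N(0,(1+\mu^2)I_d)$ of $X$ with respect to $N(0,I_d)$. Since $\log(1+y)\ge y-y^2/2$ for $y\ge0$, on $A$ we have
\[
\log\mathcal L(X)=-\frac d2\log(1+\mu^2)+\frac{\mu^2\|X\|^2}{2(1+\mu^2)}\le\tau^2+3\tau\sqrt\Lambda .
\]
Let $\tilde W=W$ on $A$ and $\tilde W=*$ on $A^c$, where $*$ is a new symbol. Split $Z=Z1_A+Z1_{A^c}$ and note that $E(Z1_A\mid\theta,W,1_A)=1_AE(Z\mid\theta,\tilde W)$. By Jensen's inequality, the Cauchy--Schwarz inequality and \eqref{eq:T1},
\[
E\|E(Z\mid\theta,W)\|^2\le2E\|E(Z\mid\theta,\tilde W)\|^2+2E\|Z\|^21_{A^c}\le4I(X;\tilde W\mid\theta)+2dq .
\]

Let $Q_0$ be the output law of $\mathcal K$ for standard normal input, and put $J(x)=\KL(\mathcal K(x,\cdot)\|Q_0)$. Then $J\ge0$, and its mean under $N(0,I_d)$ is $I$. Mutual information is bounded by the mean divergence of the kernel from any fixed law. We use the law $(1-q/e)Q_0+(q/e)\delta_*$ and obtain
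\[
I(X;\tilde W\mid\theta)\le E\,J(X)1_A+\log\frac1{1-q/e}+\Lambda P(A^c)\le e^{\tau^2+3\tau\sqrt\Lambda}I+2q .
\]
Since $8q\le dq$, the lemma follows.
\end{proof}

\appendix
\section{Definitions and notations for wavelets}\label{sec:wavelets}

We use a compactly supported orthonormal wavelet basis of $L_2[0,1]$ of Cohen--Daubechies--Vial type \cite{cdv}, with regularity larger than $s_2$. As in \cite{svz} it is indexed as $\psi_{jk}$, $j\ge0$, $k=1,\dots,2^j$; the treatment of the finitely many coarsest functions affects only constants. For $g\in L_r[0,1]$ let $g_j=(\int g\psi_{jk})_{k\le2^j}$. Then for $1\le r\le\infty$, see \cite[Sections 4.2 and 4.3]{gn},
\begin{equation}\label{eq:wav}
\sup_j2^{j/2}|g_j|_r\lesssim\|g\|_r\lesssim\sum_j2^{j/2}|g_j|_r .
\end{equation}
The Besov ball is
\[
B^s_{r,\infty}(L)=\big\{f:\ 2^{j(s+1/2)}|f_j|_r\le L\ \text{ for all }j\big\}.
\]
For $r=2$ and $r=\infty$ these are the classes considered in \cite{svz}. The condition $s>\max(0,1/r-1/2)$ ensures that the ball is contained in $L_2[0,1]$.

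\end{document}
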